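\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Tau Functions of Box Ball Systems Associated with\\ Kirillov--Reshetikhin Crystals}
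\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Box ball systems whose boxes and carriers are arbitrary Kirillov--Reshetikhin crystals of type $A^{(1)}_n$ or $D^{(1)}_n$ are considered. Every local energy, at every time, is shown to be a second difference of one explicit convex piecewise linear function of the soliton data. The weight of every box is expressed by ultradiscretized determinants, which gives the general solution of the $D^{(1)}_n$ soliton cellular automaton. A conjecture of Kuniba, Sakamoto and Yamada is proved as a consequence.
\end{abstract}

\section{Introduction}

The box ball system (BBS) \cite{TS} is a soliton cellular automaton with two origins. It is the ultradiscrete limit of a classical soliton equation \cite{TTMS}, and it is a solvable vertex model at $q=0$ \cite{FOY,HHIKTT,HKT}. In the second description a state is an element $p=b_1\ot\cdots\ot b_L$ of a tensor product of Kirillov--Reshetikhin (KR) crystals $B^{a,l}$. It is evolved by passing an empty carrier $u$ through it with the combinatorial $R$,
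\[
u\ot p\simeq T(p)\ot v,
\]
and each crossing of the carrier with a box has a local energy.

D.~Yamada \cite{Y} took the boxes to be columns $B^{k,1}$ of type $A$. He found the one soliton states and their two body scattering, and observed that there are composite states which this description does not reach. For any such system one would like an analogue of the $N$ soliton formula, valid for all initial states.

For type $A$ with one row boxes $B^{1,l}$ this has been achieved in three steps.
\begin{itemize}
\item[(1)] The rigged configuration bijection $\Phi$ linearizes the time evolutions \cite{KOSTY}.
\item[(2)] The energy of the first $k$ boxes is an ultradiscrete tau function, namely a maximum over the subsets of $\Phi(p)$ \cite{KSY1}.
\item[(3)] The contents of the boxes are second differences of tau functions \cite{KSY1}.
\end{itemize}
Step (1) is now available for all KR crystals of nonexceptional type \cite{KSS,OSSS,OSS,LS}, and in type $A$ the map $\Phi$ has been described by energies \cite{Sa1}. However, $\Phi^{-1}$ is a recursion which removes one cell at a time. The proof of (2) and (3) in \cite{KSY1} rests on the bilinear equations of the KP hierarchy and on the explicit combinatorial $R$ for one row crystals of type $A$. For the $D^{(1)}_n$ automaton of \cite{HKT}, Kuniba, Sakamoto and Y.~Yamada \cite{KSY2} conjectured five identities of the form (2). These cover only some of the energies needed to recover the state, and an extension was posed as a further problem. As far as we know, both problems have remained open.

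We prove the following for arbitrary KR crystals of types $A^{(1)}_n$ and $D^{(1)}_n$, used both as boxes and as carriers.
\begin{itemize}
\item[(1)] All local energies of all the commuting time evolutions are second differences of a single tau function (Theorem \ref{th:tau}). This function determines the state. In type $A$ it gives the weight of each box directly.
\item[(2)] In type $D$ the weight of each box, at each time, is a second difference of ultradiscretized determinants (Theorem \ref{th:det}). For the automaton with boxes $B^{1,1}$ this is a formula for the whole state.
\item[(3)] The conjecture of \cite{KSY2} holds, and it extends to all the $R$-invariant generalized energies defined there (Corollary \ref{cor:KSY}).
\end{itemize}
The other nonexceptional types occur as invariant subsystems (Remark \ref{rem:fold}).

The proofs use no explicit form of the combinatorial $R$. We show that a formula of this kind is correct as soon as it is invariant under the Kashiwara operators on rigged configurations, which were introduced in \cite{Sch}. For (1) the invariance is an exchange argument. For (2) we lift the Kashiwara operator to a Darboux transformation.

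The form of the tau function is due to \cite{KSY1,KSY2}. The lift is modelled on geometric crystals \cite{BK}, written in the pole and residue coordinates on spaces of monopoles \cite{FKMM}. A rational lift of $\Phi$ itself in type $A$ was proposed in \cite{LPS}.

\section{Box Ball System}

In this section we fix notation, arrange all the time evolutions of a state on one lattice, and recall the facts on rigged configurations that we use.

\subsection{The crystals $B^{a,l}$}

Let $\mathfrak g$ be of type $A_n$ or $D_n$ $(n\ge4)$, with nodes $I=\{1,\ldots,n\}$, simple roots $\alpha_a$, fundamental weights $\varpi_a$ and Cartan matrix $C_{ab}=(\alpha_a,\alpha_b)$. For $x=(a,l)\in I\times\Z_{\ge1}$ let $B^x=B^{a,l}$ be the KR crystal of the untwisted affine algebra of $\mathfrak g$ \cite{FOS1}. We call $a$ the color of $x$. The crystal has a unique element $u_x$ of weight $l\varpi_a$, the vacuum, and all other weights are lower.

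Tensor products follow Kashiwara's convention, as in \cite{Y}. An element is \emph{highest} if it is killed by $e_a$ for all $a\in I$. The highest element in the classical component of $p$ is written $\hw(p)$. The first factor of a highest element is highest.

A node $a$ is \emph{minuscule} if $\mathfrak g=A_n$, or if $\mathfrak g=D_n$ and $a\in\{1,n-1,n\}$. Then $B^{a,l}$ is classically connected, and we put $D(b)=0$ for $b\in B^{a,l}$. For the other nodes the classical components are indexed by the diagrams obtained from the rectangle $(l^a)$ by removing vertical dominoes, and $D(b)$ is the number of dominoes removed.

\subsection{Combinatorial $R$ and energy function}

The combinatorial $R$ is the unique crystal isomorphism $B^x\ot B^y\to B^y\ot B^x$, $b\ot b'\mapsto\tilde b'\ot\tilde b$. More generally, any two orderings of a tensor product are related by a unique isomorphism, which we denote by $\simeq$.

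The energy function $H$ on $B^x\ot B^y$ is constant on classical components and is normalized by $H(u_x\ot u_y)=0$. Under $f_0$ it decreases by $1$ if $f_0$ acts on the right factors of both $b\ot b'$ and $\tilde b'\ot\tilde b$. It increases by $1$ if $f_0$ acts on both left factors, and is otherwise unchanged \cite{KMN}. Our sign is opposite to that of \cite{Y}.

Suppose $b\in B^x$ is carried through a tensor product $p$, so that $b\ot p\simeq\tilde p\ot v$ with $v\in B^x$. Let $E(b,p)$ be the sum of $H$ over the crossings. As a function of $b\ot p$, it obeys the same rule under $f_0$ as $H$. The intrinsic energy is defined recursively by
\begin{equation}\label{eq:D}
D(b\ot p)=D(p)+E(b,p)+D(v).
\end{equation}
It is constant on classical components. Applying (\ref{eq:D}) to $b\ot(b'\ot p)$ and to $\tilde b\ot p$ gives
\begin{equation}\label{eq:HD}
H(b\ot b')=D(b\ot b'\ot p)-D(b'\ot p)-D(\tilde b\ot p)+D(p).
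\end{equation}

\subsection{Box ball system}

Let $\La$ be the free abelian group on $I\times\Z_{\ge1}$ and let $\La_+$ be the set of nonnegative combinations. We write $\lambda\le\lambda'$ if $\lambda'-\lambda\in\La_+$. A \emph{state} of shape $\mu=x_1+\cdots+x_L$ is an element
\[
p=b_1\ot\cdots\ot b_L\in B^{x_1}\ot\cdots\ot B^{x_L}.
\]
We put $\mu_k=x_1+\cdots+x_k$ and $p_{[k]}=b_1\ot\cdots\ot b_k$. The vacuum state of shape $\kappa\in\La_+$ is written $u_\kappa$. Every $y\in I\times\Z_{\ge1}$ defines a time evolution by $u_y\ot p\simeq T_y(p)\ot v$. The system of \cite{Y} has $x_i=(k,1)$ and $y=(k,l)$. The automaton of \cite{HKT} has $x_i=(1,1)$ and $y=(1,l)$.

Given $\lambda\in\La$, take $\kappa,\kappa'\in\La_+$ large and write
\[
u_\kappa\ot p\ot u_{\kappa'}\simeq p_{\le\lambda}\ot p_{>\lambda},\qquad
p_{\le\lambda}\ \mbox{of shape}\ \kappa+\lambda .
\]
We call these the \emph{head} and the \emph{tail} at the cut $\lambda$. Up to $\simeq$, enlarging $\kappa$ or $\kappa'$ only adds vacua to the left of the head or to the right of the tail. Order the tail so that its first factor lies in $B^x$, and call this factor $b(\lambda,x)$. It does not depend on the choices, and
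\[
b(\lambda,x)\ot b(\lambda+x,y)\simeq b(\lambda,y)\ot b(\lambda+y,x).
\]

These elements record the entire dynamics. If $\kappa=y_1+\cdots+y_m$, then $b(\mu_{k-1}-\kappa,x_k)$ is the $k$-th box of $T_{y_1}\cdots T_{y_m}(p)$. The carrier of $T_y$ which meets this box is $b(\mu_{k-1}-\kappa-y,y)$. To solve the initial value problem is therefore to compute $b(\lambda,x)$.

\subsection{Rigged configurations}

A \emph{string} $s$ has a color $a_s\in I$, a length $l_s\ge1$ and a rigging $J_s\in\Z$. For $\lambda=\sum\lambda_{a,l}\,(a,l)\in\La$ put
\[
\lambda(s)=\sum_l\lambda_{a_s,l}\min(l,l_s),\qquad \lambda(S)=\sum_{s\in S}\lambda(s).
\]
Let $A$ be a finite multiset of strings. We write $A+\lambda$ for the result of adding $\lambda(s)$ to each rigging, and $|A|=\sum_s l_s$. For $S\subseteq A$ set
\[
\beta_j(S)=\sum_{s\in S,\ l_s\ge j}\alpha_{a_s},\qquad \beta(S)=\sum_{j\ge1}\beta_j(S),
\]
and define the cocharge
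\[
\cc(S)=\frac12\sum_{s,s'\in S}C_{a_sa_{s'}}\min(l_s,l_{s'})+\sum_{s\in S}J_s
=\frac12\sum_{j\ge1}(\beta_j(S),\beta_j(S))+\sum_{s\in S}J_s .
\]
The corigging of $s\in A$ relative to $\lambda$ is
\[
K_s(\lambda)=\lambda(s)-\sum_{s'\in A}C_{a_sa_{s'}}\min(l_s,l_{s'})-J_s .
\]
Let $p\mapsto p^\star$ be the Lusztig involution. It reverses the order of the factors and maps each classical component onto an isomorphic one.

\begin{theorem}[\cite{KSS,Sch,DS,Sa2,OSSS}]\label{th:RC}
To each state $p$ of shape $\mu$ there corresponds a multiset of strings $A=\Phi(p)$ with the following properties.
\begin{itemize}
\item[(1)] For states of the same shape, $\Phi(p)=\Phi(p')$ if and only if $p\simeq p'$. Moreover $\wt p=\wt u_\mu-\beta(A)$.
\item[(2)] The highest states correspond exactly to the $A$ with $J_s\ge0$ and $K_s(\mu)\ge0$ for all $s$.
\item[(3)] We have $e_ap\neq0$ if and only if a string of color $a$ has negative rigging. In that case let $J_0$ be the smallest rigging of color $a$, and let $s_0$ be a shortest string of color $a$ with this rigging, of length $l_0$. Then $e_aA:=\Phi(e_ap)$ is obtained by giving $s_0$ length $l_0-1$ and rigging $J_0+1$, and adding $C_{aa_s}$ to the rigging of every other string with $l_s\ge l_0$. If $l_0=1$, then $J_0=-1$ and $s_0$ is deleted.
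\item[(4)] $\Phi(p\ot u_y)=A$ and $\Phi(u_y\ot p)=A+y$.
\item[(5)] If $p$ is highest, then $\Phi(\hw(p^\star))$ is obtained from $A$ by replacing each $J_s$ with $K_s(\mu)$, and $D(p)=\cc(A)$.
\end{itemize}
\end{theorem}

Property (4) is read off from the recursive definition of $\Phi$. It is the source of the linearization in \cite{KOSTY,LS}. Several of the references use the opposite order of tensor factors. They also state the last part of (5) for the coriggings and the mirror image of $D$, which is equivalent by the first part of (5).

\section{Tau Functions}

We first state the two formulas, and then prove them by a common reduction.

\subsection{The formula for the energies}

For a state $p$ with $A=\Phi(p)$, define
\begin{equation}\label{eq:tau}
\tau(\lambda)=\max_{S\subseteq A}\{\lambda(S)-\cc(S)\}\qquad(\lambda\in\La).
\end{equation}

\begin{theorem}\label{th:tau}
For every state, every $\lambda\in\La$ and all $x,y\in I\times\Z_{\ge1}$,
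\begin{equation}\label{eq:main}
H\bigl(b(\lambda,x)\ot b(\lambda+x,y)\bigr)=\tau(\lambda+x+y)-\tau(\lambda+x)-\tau(\lambda+y)+\tau(\lambda).
\end{equation}
The energy of the tail is
\begin{equation}\label{eq:tail}
D(p_{>\lambda})=\cc(A)-\lambda(A)+\tau(\lambda).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:first}
\begin{itemize}
\item[(1)] $\tau$ vanishes on $-\La_+$, and $\tau(\mu_k)-\tau(\mu_k-y)=E(u_y,p_{[k]})$.
\item[(2)] If $y=(d,l)$ with $d$ minuscule and $l\ge|A|$, then
\[
\tau(\mu_k)-\tau(\mu_k-y)=(\varpi_d,\wt u_{\mu_k}-\wt p_{[k]}).
\]
\item[(3)] The local energies (\ref{eq:main}) determine $A$, and hence the state of given shape.
\end{itemize}
\end{corollary}

The proofs are in Section \ref{sec:pf1}. By Theorem \ref{th:RC}(4), applying $T_y$ replaces $\tau(\lambda)$ by $\tau(\lambda-y)$ in these formulas. In type $A$ all nodes are minuscule, so (2) gives the weight of every box at every time. A row or a column is determined by its weight. For rows this is the solution found in \cite{KSY1}.

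\begin{remark}\rm
Give $z_s$ the order $l_s$ and $c_s$ the order $l_s+J_s-\lambda(s)$ in a small parameter, with generic leading coefficients. Then $-\tau(\lambda)$ is the order of the soliton type sum
\[
\sum_{S\subseteq A}\ \prod_{s\in S}c_s\prod_{\{s,s'\}\subseteq S}(z_s-z_{s'})^{C_{a_sa_{s'}}}.
\]
\end{remark}

\begin{example}\rm
Take the composite state ${}^t[2,4]\ot{}^t[1,6]$ of type $A_5$ from the last section of \cite{Y}. All its strings have length $1$. The riggings of colors $1,\ldots,5$ are $\{-1\}$, $\{1,1\}$, $\{-1,-1\}$, $\{1\}$, $\{-1\}$. At site $k$, after $m$ steps of $T_{(2,l)}$, the tau function is
\[
\max\{0,\ k-m,\ 2(k-m)-1\}.
\]
Its two corners, at $k=m$ and $k=m+1$, are the two solitons of length $1$ in this state.
\end{example}

\subsection{The formula for the boxes}\label{sec:det}

Let $\mathfrak g=D_n$, with $\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $a<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. The classical crystal of $B^{1,1}$ has the letters $1,\ldots,n,\bar n,\ldots,\bar1$ and two arrows of each color:
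\[
a\stackrel{a}{\to}a+1,\quad \overline{a+1}\stackrel{a}{\to}\bar a\quad(a<n),\qquad
n-1\stackrel{n}{\to}\bar n,\quad n\stackrel{n}{\to}\overline{n-1}.
\]

Let $A$ have $N$ strings, and attach variables $z_s,c_s$ to each of them. For a letter $i$ let $Q_i(z)=\prod(z-z_s)$, the product over those $s$ whose color is that of an arrow leaving $i$. Consider vectors $(g_i)$ of polynomials of degree at most $N$, indexed by the letters. On this space take the $2N$ linear forms
\begin{equation}\label{eq:rows}
\frac{g_i(z_s)}{Q_i'(z_s)}-c_s\,\frac{g_{i'}(z_s)}{Q_{i'}(z_s)}\qquad(s\in A,\ i\stackrel{a_s}{\to}i'),
\end{equation}
together with the $r$ forms $g_i(0)/Q_i(0)$ for $i=1,\ldots,r$. Let $M_r$ $(0\le r\le n)$ be the matrix of these $2N+r$ forms in the basis of monomials. Substitute
\[
z_s=\bar z_s\,t^{l_s},\qquad c_s=\bar c_s\,t^{l_s+K_s(\lambda)},
\]
with indeterminates $\bar z_s,\bar c_s$. Define $\Delta_r(\lambda)$ to be the lowest order in $t$ of a maximal minor of $M_r$. The minors are fixed rational functions, so $\Delta_r$ is piecewise linear in the lengths, the riggings and $\lambda$.

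\begin{theorem}\label{th:det}
For every state of type $D^{(1)}_n$, every $\lambda,x$ and $1\le r\le n$,
\[
\bigl(\epsilon_r,\ \wt b(\lambda,x)-\wt u_x\bigr)=\Delta_r(\lambda)-\Delta_{r-1}(\lambda)-\Delta_r(\lambda+x)+\Delta_{r-1}(\lambda+x).
\]
More precisely, with $\omega_r=\epsilon_1+\cdots+\epsilon_r$,
\begin{equation}\label{eq:head}
\bigl(\omega_r,\ \beta(\Phi(p_{\le\lambda}))\bigr)=(\omega_r,\beta(A))+\Delta_r(\lambda)-\Delta_0(\lambda).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pf2}. Elements of $B^{1,1}$ and of the spin crystals $B^{n-1,1}$, $B^{n,1}$ are determined by their weights. For such boxes the theorem is a formula for $\Phi^{-1}$ and for the state at all times.

\begin{example}\rm
Let $A$ be one string of color $1$, length $l$ and rigging $J\ge0$, and let $\lambda=k\,(1,1)$. Then $K_s(\lambda)=k-2l-J$, and
\[
l+\Delta_1-\Delta_0=\max\{0,\min(l,k-l-J)\}.
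\]
This is the number of letters $2$ among the first $k$ letters of $1^{l+J}\,2^l\,1\,1\cdots$.
\end{example}

\begin{remark}\label{rem:fold}\rm
The KR crystals of types $C^{(1)}_n$, $A^{(2)}_{2n}$, $D^{(2)}_{n+1}$ embed in tensor products of KR crystals of type $A^{(1)}_{2n-1}$. Those of types $B^{(1)}_n$, $A^{(2)}_{2n-1}$ embed similarly in type $D^{(1)}_{n+1}$. These embeddings preserve vacua, commute with $R$ and multiply $H$ by a constant \cite{OSSh,OSS}. The corresponding automata are thus invariant subsystems of ours, and their energies and weights are given by the formulas above.
\end{remark}

\subsection{Reduction to the Kashiwara operators}

The next lemma says that a given box can be emptied by carriers of the other colors.

\begin{lemma}\label{lem:empty}
Let $p$ be highest and $x=(a,l)$. There is $\kappa\in\La_+$, with no part of color $a$, such that $b(-\kappa,x)=u_x$.
\end{lemma}

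\Proof
Among all $\kappa\in\La_+$ with no part of color $a$, choose one for which the weight of $v=b(-\kappa,x)$ has maximal height. Let $y=(c,1)$ with $c\ne a$. We have $u_y\ot v\simeq\tilde v\ot v'$ with $\tilde v=b(-\kappa-y,x)$. Since $\wt v'\le\wt u_y$, maximality forces $v'=u_y$ and $\wt\tilde v=\wt v$. By Theorem \ref{th:RC}(1),(4), $\Phi(\tilde v)=\Phi(v)+y$.

The argument can be repeated with $\tilde v$, so $\Phi(v)+my$ belongs to the finite set $\Phi(B^x)$ for all $m\ge0$. Hence $\Phi(v)$ has no string of color $c$, and all its strings have color $a$.

Finally, $v$ is the first factor of a highest element, so it is highest. A string $s$ of $\Phi(v)$ would satisfy
\[
0\le J_s+K_s(x)\le\min(l,l_s)-2l_s<0.
\]
Therefore $\Phi(v)$ is empty and $v=u_x$.
\qed

\begin{proposition}\label{pr:red}
Let $\Psi$ be a function on finite multisets of strings such that
\begin{equation}\label{eq:inv}
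\Psi(e_aA-\lambda)=\Psi(A-\lambda)
\end{equation}
whenever $A=\Phi(p)$, $e_ap\ne0$ and $\lambda\in\La_+$. Then for every state $p$ and every $\lambda\in\La$,
\[
\Psi(\Phi(p)-\lambda)=\Psi\bigl(\Phi(\hw(p_{>\lambda}))\bigr).
\]
\end{proposition}

\Proof
We use induction on $|A|$, where $A=\Phi(p)$. Replacing $(p,\lambda)$ by $(u_\kappa\ot p\ot u_{\kappa'},\lambda+\kappa)$ changes neither $|A|$ nor the two sides. So we may assume $0\le\lambda\le\mu$, and we may append vacua freely.

\emph{Case 1: $A-\lambda$ has no negative rigging.} After appending enough vacua, Theorem \ref{th:RC}(2) gives a highest state $q$ of shape $\mu-\lambda$ with $\Phi(q)=A-\lambda$. By (1) and (4) of that theorem, $p\simeq u_\lambda\ot q$. Thus $q$ is the tail and the claim holds. This includes the case $A=\emptyset$.

\emph{Case 2: $e_ap\ne0$ for some $a\in I$.} The operator $e_a$ commutes with $\simeq$ and acts either on the head or on the tail. So $\hw(p_{>\lambda})$ is the same for $p$ and $e_ap$. As $|e_aA|=|A|-1$, the claim follows from (\ref{eq:inv}) and the induction hypothesis.

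\emph{Case 3: $p$ is highest, and $A-\lambda$ has a negative rigging of some color $a$.} Then $\lambda$ has a part $x$ of color $a$. By Lemma \ref{lem:empty}, $u_\kappa\ot p\simeq u_x\ot q$ for some $q$ and some $\kappa\in\La_+$ without color $a$. Put $\lambda'=\lambda+\kappa-x\in\La_+$. Then $\Phi(q)-\lambda'=A-\lambda$, and the tail of $q$ at $\lambda'$ is the tail of $p$ at $\lambda$. So we may replace $(p,\lambda)$ by $(q,\lambda')$. This keeps $|A|$ and reduces the number of parts of color $a$ in $\lambda$. After finitely many such steps the state is no longer highest, and Case 2 applies.
\qed

\subsection{Proof of the formula for the energies}\label{sec:pf1}

\begin{lemma}\label{lem:exch}
The function $\Psi(A)=\cc(A)-\min_{S\subseteq A}\cc(S)$ satisfies (\ref{eq:inv}).
\end{lemma}

\Proof
Let $s_0,l_0,J_0$ be as in Theorem \ref{th:RC}(3). We identify the strings of $A$ and $e_aA$. If $l_0=1$ we keep $s_0$ in $e_aA$ with length $0$ and rigging $0$, where it contributes nothing. Let $c(S)$ and $c'(S)$ be the cocharge of $S$ computed in $A-\lambda$ and in $e_aA-\lambda$. With $\rho_j=\sum_{b}\sum_{l\ge j}\lambda_{b,l}\varpi_b$,
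\begin{equation}\label{eq:c}
c(S)=\sum_{j\ge1}\Bigl\{\tfrac12(\beta_j(S),\beta_j(S))-(\rho_j,\beta_j(S))\Bigr\}+\sum_{s\in S}J_s .
\end{equation}
Put $m_j=(\rho_j-\beta_j(S),\alpha_a)$. Adding $\pm\alpha_a$ to $\beta_j(S)$ changes the $j$-th term of (\ref{eq:c}) by $1\mp m_j$. Since $\lambda\in\La_+$, both $\rho_j$ and $\rho_j-\rho_{j+1}$ are dominant. Since $C_{ab}\le0$ for $b\ne a$, it follows that
\begin{equation}\label{eq:mono}
m_j\ge m_{j+1}\quad\mbox{if $S$ has no string of color $a$ and length $j$.}
\end{equation}

Write $m=m_{l_0}$ and $k=(\rho_{l_0},\alpha_a)\ge0$. If $s_0\notin S$, then $e_a$ changes only the riggings in $S$, by a total of $(\beta_{l_0}(S),\alpha_a)=k-m$. If $s_0\in S$, it changes the $l_0$-th term by $1+m$ and the riggings by $1+(k-m-2)$. Hence
\begin{equation}\label{eq:cc'}
c'(S)-k=\begin{cases}c(S)&(s_0\in S),\\ c(S)-m&(s_0\notin S).\end{cases}
\end{equation}
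In particular $c'(A)=c(A)+k$, and it remains to show $\min c'=\min c+k$. By (\ref{eq:cc'}) this follows from the next claim.

\emph{Claim. If $s_0\notin S$ and $m\ne0$, there is $\tilde S\ni s_0$ with $c(\tilde S)\le\min\{c(S),c(S)-m\}$.}

Suppose $m>0$. Let $s_1$ be a longest string of color $a$ in $S$ among those shorter than $l_0$, with length $l_1$ and rigging $J_1$. If there is none, put $l_1=J_1=0$. In both cases $J_1\ge J_0+1$. Let $\tilde S$ be $S$ with $s_1$ removed and $s_0$ added. By (\ref{eq:mono}), $m_j\ge m\ge1$ for $l_1<j\le l_0$. So
\[
c(\tilde S)-c(S)=J_0-J_1+\sum_{l_1<j\le l_0}(1-m_j)\le-1+(1-m)=-m .
\]

Suppose $m<0$. Then $(\beta_{l_0}(S),\alpha_a)>0$, so $S$ contains strings of color $a$ and length at least $l_0$. Let $s_1$ be a shortest one, with length $l_1$ and rigging $J_1\ge J_0$, and replace it by $s_0$. By (\ref{eq:mono}), $m_j\le m\le-1$ for $l_0<j\le l_1$. So
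\[
c(\tilde S)-c(S)=J_0-J_1+\sum_{l_0<j\le l_1}(1+m_j)\le0 .
\]
This proves the claim.
\qed

\noindent{\sl Proof of Theorem \ref{th:tau}.}\quad
If $A'$ has no negative rigging, then $\cc(S)\ge0=\cc(\emptyset)$ for all $S\subseteq A'$, so $\Psi(A')=\cc(A')$. Proposition \ref{pr:red} and Theorem \ref{th:RC}(5) therefore give
\[
\Psi(A-\lambda)=D(\hw(p_{>\lambda}))=D(p_{>\lambda}).
\]
This is (\ref{eq:tail}). Now order the tail as $b(\lambda,x)\ot b(\lambda+x,y)\ot q$. The four terms on the right of (\ref{eq:HD}) are the energies of the tails at $\lambda$, $\lambda+x$, $\lambda+y$ and $\lambda+x+y$. Substituting (\ref{eq:tail}) gives (\ref{eq:main}).
\qed

\noindent{\sl Proof of Corollary \ref{cor:first}.}\quad
(1) By (\ref{eq:cc'}) with $\lambda=0$, $\cc(e_aA)=\cc(A)$. So $D(p)=\cc(\Phi(p))$ for all states, and (\ref{eq:tail}) gives $\tau(0)=0$. As $\tau$ is nonnegative and increasing, it vanishes on $-\La_+$. Summing (\ref{eq:main}) over the first $k$ crossings of $T_y$ gives the formula.

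(2) Let $u_y\ot p_{[k]}\simeq\tilde p\ot v$. From (\ref{eq:D}), Theorem \ref{th:RC}(4) and $D=\cc\circ\Phi$ we obtain, for any $y$,
\begin{equation}\label{eq:EQ}
E(u_y,p_{[k]})=y(\Phi(p_{[k]}))-D(v).
\end{equation}
For $y$ as stated, $D(v)=0$ and $y(\Phi(p_{[k]}))=(\varpi_d,\beta(\Phi(p_{[k]})))$.

(3) The second differences and the vanishing on $-\La_+$ determine $\tau$. Fix $(a,l)$, and let $J_1\le J_2\le\cdots$ be the riggings of the strings of color $a$ and length $l$. On any bounded range of lengths, $s\mapsto\lambda(s)$ can be an arbitrary integer valued function of the color and the length. Take it equal to $m$ at $(a,l)$ and very negative elsewhere. Then
\[
\tau=\max_{j\ge0}\,\{jm-j^2l-J_1-\cdots-J_j\}.
\]
As a function of $m$, its corners are the distinct integers $(2j-1)l+J_j$. These determine the $J_j$.
\qed

\subsection{Proof of the formula for the boxes}\label{sec:pf2}

Let $\K$ be the field of Puiseux series in $t$ over $\C$. We write $\val y$ for the order and $\bar y$ for the leading coefficient of $y\in\K^\times$. \emph{The disc} is $\{y\in\K\mid\val y>0\}$. For a nonzero rational function $g\in\K(z)$ and an integer $j\ge0$ write
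\[
g(t^j\zeta)=t^{\val_jg}\bigl(\bar g_j(\zeta)+\mbox{higher powers of }t\bigr),\qquad 0\ne\bar g_j\in\C(\zeta).
\]
Factoring $g$ shows the following.
\begin{itemize}
\item The order of $\bar g_j$ at $\zeta_0\ne0$ is the number of zeros minus the number of poles of $g$ with leading term $\zeta_0t^j$.
\item If there are no such zeros or poles, the value of $g$ at any point with this leading term begins with $t^{\val_jg}\bar g_j(\zeta_0)$.
\item If $g$ has no pole in the disc, then $\val g(y)\ge\val_0g$ throughout the disc.
\end{itemize}

A \emph{generic lift} of a multiset of strings $A$ is a family $(z_s,c_s)$ in $\K^\times$ with $\val z_s=l_s$ and $\val c_s=l_s+J_s$, whose leading coefficients are algebraically independent over $\Q$. The order of a rational function over $\Q$, evaluated at a generic lift, depends only on $A$.

Given a generic lift, let $\M$ be the set of vectors $f=(f_i)$ of rational functions, indexed by the letters, with the following two properties.
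\begin{itemize}
\item[(i)] $\val_0f_i\ge0$ for all $i$.
\item[(ii)] In the disc, $f_i$ has at most simple poles. They lie at points $z_s$ for which there is an arrow $i\stackrel{a_s}{\to}i'$, and $\Res_{z_s}f_i=c_sf_{i'}(z_s)$.
\end{itemize}
For $1\le r\le n$ put
\[
\Psi_r=(\omega_r,\beta(A))+\min_{f^1,\ldots,f^r\in\M}\val\det\bigl(f^m_i(0)\bigr)_{1\le i,m\le r}.
\]

\begin{lemma}\label{lem:minor}
Let $\|M\|$ denote the lowest order of a maximal minor of $M$, and evaluate $M_r$ at the given lift. Then
\[
\Psi_r=(\omega_r,\beta(A))+\|M_r\|-\|M_0\|.
\]
In particular $\Psi_r=\Psi_r(A)$ does not depend on the lift.
\end{lemma}

\Proof
We can remove the poles of $f\in\M$ outside the disc by multiplying by a polynomial $g$ with $\val_0g=\val g(0)=0$. So we may assume $f_i=g_i/Q_i$, where the $g_i$ are polynomials with coefficients in the valuation ring $\mathcal O$. Reducing the $g_i$ modulo $z\prod_s(z-z_s)$ does not change their values at $0$ and at the $z_s$. So we may also assume $\deg g_i\le N$. Condition (ii) then says that the forms (\ref{eq:rows}) vanish. These forms are independent, because $g_i(z_s)$ occurs in only one of them.

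By column operations over $\mathcal O$, which preserve $\|\cdot\|$, we bring $M_0$ to the form $(U\ \ 0)$ with $U$ invertible over $\K$. Then $M_r$ takes the form $\bigl(\begin{smallmatrix}U&0\\ *&V\end{smallmatrix}\bigr)$. By the Cauchy--Binet formula, the minimum in the definition of $\Psi_r$ is $\|V\|=\|M_r\|-\|M_0\|$.
\qed

\begin{lemma}\label{lem:pos}
If $A$ has no negative rigging, then $\Psi_r(A)=(\omega_r,\beta(A))$.
\end{lemma}

\Proof
For $f\in\M$ write
\begin{equation}\label{eq:pf}
f_i(z)=\phi_i(z)+\sum_{i\stackrel{a}{\to}i'}\ \sum_{a_s=a}\frac{c_sf_{i'}(z_s)}{z-z_s},
\end{equation}
where $\phi_i$ has no pole in the disc. We claim that $\val f_i(y)\ge0$ for $y=0$, and for $y=z_{s'}$ whenever $a_{s'}$ is not the color of an arrow leaving $i$.

Use induction along the crystal graph, starting from $\bar1$. By the hypothesis for $i'$, each numerator in (\ref{eq:pf}) has order at least $l_s$. On the other hand $\val(y-z_s)\le l_s$. So each fraction has nonnegative $\val_0$ and nonnegative order at $y$. Hence $\val_0\phi_i\ge0$, and so $\val\phi_i(y)\ge0$. This proves the claim, and shows that the minimum in $\Psi_r$ is nonnegative.

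Conversely, define $f^m$ recursively by (\ref{eq:pf}) with $\phi_i=\delta_{im}$. The same estimate shows $f^m\in\M$, and the matrix $(f^m_i(0))_{i,m\le r}$ is unitriangular.
\qed

We now lift the operator $e_a$. Let $A=\Phi(p)$ with $e_ap\ne0$, and let $l_0,J_0$ be as in Theorem \ref{th:RC}(3). Take a generic lift of $A$ and a number $\bar w\in\C$ transcendental over its leading coefficients. Put
\[
w=\bar w\,t^{-J_0-1},\qquad h(z)=1+w\sum_{a_s=a}\frac{c_s}{z-z_s}.
\]

\begin{lemma}\label{lem:lift}
The zeros of $h$ are simple, $\val_0h=0$ and $\val h(0)=-1$. Replace the pairs of color $a$ by the pairs
\[
(z',c'),\qquad c'=-\frac1{w\,h'(z')},
\]
where $z'$ runs over the zeros of $h$ in the disc. For the other colors keep $z_s$ and replace $c_s$ by $c_s\,h(z_s)^{-C_{aa_s}}$. The result is a generic lift of $e_aA$.
\end{lemma}

\Proof
Let $\chi_j=1$ for $j\ge l_0$ and $\chi_j=0$ for $j<l_0$. A string of color $a$ satisfies $J_s\ge J_0+1-\chi_{l_s}$. Call it \emph{active} if equality holds, and put $d_s=\bar w\bar c_s$.

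\emph{Zeros of $h$.} The term of $h$ indexed by $s$ has $\val_j$ equal to $J_s-J_0-1+\max(0,l_s-j)$. Therefore $\val_jh=-\chi_j$ and
\[
\bar h_j(\zeta)=\gamma_j+\sum_{s\ {\rm active},\ l_s=j}\frac{d_s}{\zeta-\bar z_s}+\delta_{j,l_0-1}\,\frac d\zeta,
\qquad d=\sum_{s\ {\rm active},\ l_s=l_0}d_s .
\]
Here $\gamma_0=1$, $\gamma_{l_0}=0$, and $\gamma_{j+1}=\bar h_j(0)$ for $j\ne l_0-1$. By algebraic independence, $d\ne0$ and $\gamma_j\ne0$ for $j\ne l_0$. For the same reason the zeros of $\bar h_j$ in $\C^\times$ are simple and differ from all $\bar z_s$. Their number is the number of active strings of length $j$, with one more for $j=l_0-1$ and one fewer for $j=l_0$.

Each of these zeros lifts to one zero of $h$ of order $j$. Each inactive string $s$ of color $a$ gives one further zero $z'_s$, with the same leading term as $z_s$. The count shows that $h$ has no other zeros. Thus one point has moved from order $l_0$ to order $l_0-1$, and it has left the disc exactly when $l_0=1$. Since $h(0)=\prod z'/\prod_{a_s=a}z_s$, we get $\val h(0)=-1$.

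\emph{Riggings.} At a zero coming from a zero $\zeta'$ of $\bar h_j$ we have
\[
\val c'=j+J_0+1+\chi_j,\qquad \bar c'=-\frac1{\bar w\,\bar h_j'(\zeta')}.
\]
The rigging is $J_0+1$ for $j<l_0$ and $J_0+2$ for $j\ge l_0$, as required.

For an inactive string write $h=\tilde h\cdot(z-z'_s)/(z-z_s)$. Then $wc_s=(z_s-z'_s)\tilde h(z_s)$, which gives $c'=c_s/(\tilde h(z_s)\tilde h(z'_s))$. So for inactive strings and for strings of other colors alike, the new $c_s$ has the same leading term as
\begin{equation}\label{eq:newc}
c_s\,\bigl(t^{-\chi_j}\,\bar h_j(\bar z_s)\bigr)^{-C_{aa_s}},\qquad j=l_s .
\end{equation}
The rigging increases by $C_{aa_s}\chi_{l_s}$, in agreement with Theorem \ref{th:RC}(3).

\emph{Genericity.} Let $F\subset\C$ be the algebraic closure of the field generated by $\gamma_{l_0+1}$ and the $2N$ new leading coefficients. If $l_0=1$ we include the pair that has left the disc. It suffices to show that $F$ contains $\bar w$ and the $2N$ old leading coefficients, for then its $2N+1$ generators are algebraically independent.

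For $j\ne l_0$ we have the partial fraction expansion
\[
\frac1{\bar h_j(\zeta)}=\frac1{\gamma_j}-\bar w\sum_{\zeta'}\frac{\bar c'}{\zeta-\zeta'} .
\]
Put $\zeta=0$ for $j=0,\ldots,l_0-1$, and note that $1/\bar h_{l_0-1}(0)=0$. This gives $1+\bar w\sum\bar c'/\zeta'=0$, the sum being over the zeros of $\bar h_0,\ldots,\bar h_{l_0-1}$. Hence $\bar w\in F$. It follows that $\bar h_j\in F(\zeta)$ for $j<l_0$, and that $d\in F$.

For $j=l_0$ the expansion holds with $1/\gamma_j$ replaced by $\zeta/d$ plus a constant. The constant is fixed by $\bar h_{l_0}(0)=\gamma_{l_0+1}$. So $\bar h_{l_0}\in F(\zeta)$, and then $\bar h_j\in F(\zeta)$ for all $j$ by recursion. The poles and residues of the $\bar h_j$ give the old coefficients of the active strings, and (\ref{eq:newc}) gives the rest.
\qed

\begin{lemma}\label{lem:darboux}
$\Psi_r$ satisfies (\ref{eq:inv}).
\end{lemma}

\Proof
Put $\lambda_b(z)=\prod_l(z-t^l)^{\lambda_{b,l}}$. In the two lifts of Lemma \ref{lem:lift}, divide each $c_s$ by $\lambda_{a_s}(z_s)$. This produces generic lifts of $A-\lambda$ and $e_aA-\lambda$. Let $\M$ and $\M'$ be the corresponding sets. Since $J_0<0$ and $\lambda\in\La_+$, the function $W=w\lambda_a(z)$ is a polynomial with $\val_0W\ge0$. Define $Gf$ by
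\[
(Gf)_i=\frac{f_i}h,\qquad (Gf)_{i'}=hf_{i'}-Wf_i\qquad\mbox{for both arrows }i\stackrel{a}{\to}i',
\]
leaving the other components unchanged. We show that $G\M\subseteq\M'$. Property (i) is preserved because $\val_0h=0$. Property (ii) has to be checked at three kinds of points.

At an old point $z_s$ of color $a$, the function $h$ has a simple pole with residue $wc_s$. So $(Gf)_i$ is regular there, and the residue of $(Gf)_{i'}$ is
\[
wc_sf_{i'}(z_s)-W(z_s)\,\frac{c_s}{\lambda_a(z_s)}\,f_{i'}(z_s)=0 .
\]

At a new point $z'$, the residue of $(Gf)_i$ is $f_i(z')/h'(z')$, while $(Gf)_{i'}(z')=-W(z')f_i(z')$. The first is $c'/\lambda_a(z')$ times the second, as required.

Finally let $z_s$ have color $b\ne a$. Define matrices $X^\pm_c$ by $(X^+_cf)_i=f_{i'}$ and $(X^-_cf)_{i'}=f_i$ for $i\stackrel{c}{\to}i'$, with the other components zero. These are Chevalley generators of $D_n$, and $G=h^{-\alpha_a^\vee}\exp(-Wh^{-1}X^-_a)$. The matrix $G$ is regular and invertible at $z_s$. Since $[X^-_a,X^+_b]=0$, we have $GX_b^+G^{-1}=h^{-C_{ab}}X_b^+$. Condition (ii) at $z_s$, with constant $c$, says that $\exp(-cX^+_b/(z-z_s))f$ is regular. Hence $Gf$ satisfies it with the constant $c\,h(z_s)^{-C_{ab}}$.

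The inverse of $G$ has the same form, with $(h,w)$ replaced by $(1/h,-w)$, and this replacement exchanges the old and the new pairs. So $G\M=\M'$.

No arrow enters $\{1,\ldots,r\}$ from outside. Therefore $G$ multiplies $\det(f^m_i(0))_{i,m\le r}$ by $h(0)^{-(\omega_r,\alpha_a)}$, which has order $(\omega_r,\alpha_a)$. This cancels the change coming from $\beta(e_aA)=\beta(A)-\alpha_a$.
\qed

\noindent{\sl Proof of Theorem \ref{th:det}.}\quad
Adding vacua on either side, and shifting $\lambda$ accordingly, does not change $K_s(\lambda)$. So we may assume that $p$ is highest and that $p=p'\ot p''$, where $p'$ has shape $\lambda$. Let $q=\hw(p^\star)$. By Theorem \ref{th:RC}(5), $\Phi(q)-(\mu-\lambda)$ is $A$ with the riggings replaced by the $K_s(\lambda)$. By Lemma \ref{lem:minor}, the value of $\Psi_r$ on it is the right side of (\ref{eq:head}).

The tail of $q$ at $\mu-\lambda$ lies in the classical component of $(p')^\star$. As $p'$ is highest, this component has highest weight $\wt p'$. By Lemma \ref{lem:darboux}, Proposition \ref{pr:red} and Lemma \ref{lem:pos}, the same value of $\Psi_r$ equals $(\omega_r,\wt u_\lambda-\wt p')$. This proves (\ref{eq:head}). The first formula of the theorem follows by taking differences in $r$ and in $\lambda$.
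\qed

\section{Generalized Energies}

Let $\mathfrak g=D_n$ and $p\in B^{1,l_1}\ot\cdots\ot B^{1,l_L}$. Write $(d,\infty)$ for $(d,l)$ with $l$ large, and $T_\infty=T_{(1,\infty)}$. Fix $k$ and put
\[
q_a(p)=(\varpi_a,\wt u_{\mu_k}-\wt p_{[k]}),\qquad \mathcal N=\sum_{m\ge0}q_1(T_\infty^m(p)).
\]
Thus $\mathcal N$ counts the letters other than $1$ which appear in the first $k$ boxes at all times $m\ge0$, with $\bar1$ counted twice.

The generalized energies $\E_g$ of $p_{[k]}$ are defined in \cite{KSY2} from the piecewise linear formula for $R$. The main theorem there evaluates them by counting letters. For those invariant under $R$ it reads
\begin{gather*}
\E_{v_0}=\mathcal N,\qquad \E_{v_0^{\sigma_1}}=\mathcal N-q_1,\qquad \E_{v^*_{n-1}}=\mathcal N-q_{n-1},\qquad \E_{v_{n-1}}=\mathcal N-q_n,\\
\E_{w_a}=2\mathcal N-q_a\quad(1\le a\le n-2),\qquad \E_{w_{n-1}}=\E_{v_{n-1}}+\E_{v^*_{n-1}}.
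\end{gather*}
The tau functions of \cite{KSY2} are, in our notation, $\tau^{(0)}_k=\tau(\mu_k)$ and $\tau^{(d)}_k=\tau(\mu_k-(d,\infty))$.

\begin{corollary}\label{cor:KSY}
The identities conjectured in \cite[\S5.2]{KSY2} hold:
\begin{gather*}
\tau^{(0)}_k=\E_{v_0},\qquad \tau^{(1)}_k=\E_{v_0^{\sigma_1}},\qquad \tau_k^{(n-1)}=\E_{v^*_{n-1}},\qquad \tau^{(n)}_k=\E_{v_{n-1}},\\
\tau^{(2)}_k=\E_{w_2}-\E_{v_0}+\varphi_0(p_{[k]}).
\end{gather*}
In addition, for $1\le a\le n-2$,
\[
\E_{w_a}=2\tau(\mu_k)-(\varpi_a,\beta(A))-\Delta_a(\mu_k)+\Delta_0(\mu_k).
\]
\end{corollary}

\Proof
Let $y=(1,\infty)$. Corollary \ref{cor:first}(2), applied to the state $u_{my}\ot p\simeq T_\infty^m(p)\ot\cdots$, gives
\[
\tau(\mu_k-my)-\tau(\mu_k-(m+1)y)=q_1(T^m_\infty(p)).
\]
For large $m$, a maximizing subset for $\tau(\mu_k-my)$ has no string of color $1$. The maximum is then at most $\tau(0)=0$. Summing over $m$ gives $\tau(\mu_k)=\mathcal N$. The identities for $d=1,n-1,n$ now follow from Corollary \ref{cor:first}(2), and the formula for $\E_{w_a}$ follows from (\ref{eq:head}).

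For $d=2$ put $y=(2,l)$ and $p'=p_{[k]}$. By Corollary \ref{cor:first}(1) we must show that, for large $l$,
\begin{equation}\label{eq:phi0}
E(u_y,p')-q_2(p')+\varphi_0(p')=0 .
\end{equation}
Let $u_y\ot p'\simeq\tilde p\ot v$. Recall that $\varpi_2$ is the highest root, so $\varphi_0(u_y)=0$. Also $\varepsilon_0(v)\ge(\varpi_2,\wt v)$, which exceeds $\varphi_0(\tilde p)$ when $l$ is large. Hence $\varphi_0(v)=\varphi_0(p')$. If this number is positive, $f_0$ acts on the right factor on both sides. Replacing $p'$ by $f_0p'$ then lowers $E$ by $1$, $q_2$ by $2$ and $\varphi_0$ by $1$, so the left side of (\ref{eq:phi0}) is unchanged. We may therefore assume $\varphi_0(p')=\varphi_0(v)=0$. By (\ref{eq:EQ}) it remains to show $D(v)=0$.

Classically $B^{2,l}=\bigoplus_{m=0}^lB(m\varpi_2)$. It is perfect of level $l$ \cite{FOS2}, so the element $b_0$ of the trivial component has $\varphi_0(b_0)\ge l$. For $i\ne j$, the operator $f_i$ does not increase $\varepsilon_j$ and does not decrease $\varphi_j$ \cite{St}. It follows that $f_0^mb_0$ is the highest element of $B(m\varpi_2)$, and that $\varphi_0\ge l-m$ on all of $B(m\varpi_2)$. So $\varphi_0(v)=0$ implies $v\in B(l\varpi_2)$, and $D(v)=0$.
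\qed

\section{Discussion}

We have expressed all local energies and all weights of the boxes in terms of the soliton data. For the energies, the proof uses only Theorem \ref{th:RC} and the positivity of the Cartan matrix. It therefore applies unchanged in type $E$, provided that KR crystals and a map $\Phi$ with those properties are given. We have not constructed them here.

Two questions remain. First, unlike (\ref{eq:tau}), the functions $\Delta_r$ are not written as extrema over an explicit set. Terms cancel in the minors of $M_r$, because the two arrows of each color share the same $z_s$ and $c_s$. A cancellation free description would be desirable.

Second, an element of a larger crystal, such as $B^{1,l}$ of type $D$ with $l>1$ or a general rectangle of type $A$, is not determined by its weight. By Corollary \ref{cor:first}(3) the function $\tau$ still determines such a state, but we have no closed formula for the individual entries of the boxes. For the same reason, when some $l_i>1$, the generalized energies of \cite{KSY2} which are not invariant under $R$ lie outside our results.

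\end{document}
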